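\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ce}{\mathbf{C}}
\newcommand{\No}{\mathbf{N}}
\newcommand{\Ze}{\mathbf{Z}}
\newcommand{\nt}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}
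\title[M-groups of odd order]{Hall subgroups and normal subgroups\\
of M-groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
We show that a Hall subgroup of an M-group of odd order need not be an
M-group. There is an example of order $3^{19}\cdot7^{22}\cdot19^7$ and
derived length four. More generally, if $\pi$ is a finite set of odd primes
and some $\pi$-group is not an M-group, then some M-group of odd order has a
Hall $\pi$-subgroup that is not an M-group. On the other hand, we prove that
all Hall subgroups and all subnormal subgroups of an M-group of odd order are
M-groups when the group is nilpotent-by-abelian-by-supersolvable. In
particular, derived length four is the least possible for a counterexample.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be an M-group, that is, a finite group each of whose irreducible
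complex characters is induced from a linear character of a subgroup.
Dornhoff~\cite{dor} proved that the normal Hall subgroups of $G$ are again
M-groups. This led to two conjectures, namely that the same is true of all
normal subgroups, and of all Hall subgroups. Dade~\cite{dade73} and van der
Waall~\cite{waall} refuted the first with a group of order $7\cdot 2^9$, and
Fukushima~\cite{fuk} refuted the second. As far as we know, all previous
counterexamples have even order, and neither conjecture has been decided for
groups of odd order. There the conjecture on normal subgroups is known, among
other cases, when $G$ is nilpotent-by-supersolvable (Parks~\cite{parks}) and
when $|G|$ has two prime divisors (Loukaki~\cite{lou-thesis,lou-ext}; see also
Lewis~\cite{lewis06}).

In this paper we decide the conjecture on Hall subgroups for groups of odd
order. It is false, and it fails for every finite set $\pi$ of odd primes for
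which a $\pi$-group can be non-monomial at all (Theorem~\ref{t:hall}). The
mechanism is as follows. Consider a fully ramified section that is a unitary
space, on which an element $a$ of odd prime order acts as a nontrivial scalar.
The characters above the section are monomial exactly when its dimension is
even. (This parity also gives the sign at $a$ of the canonical magic character
of the section, in the sense of Ladisch~\cite{lad}.) We build a group in
which the inertia subgroups only produce even dimensions, while an inertia
subgroup in a Hall subgroup produces an odd one. To keep the inertia
subgroups large, we use semilinear groups in which every vector has a
nontrivial stabilizer. Such groups are familiar from It\^o's examples of groups
without blocks of defect zero~\cite{ito}.

The second part of the paper goes in the positive direction. Suppose that the
M-group $G$ has odd order and has normal subgroups $F\leq K$ such that $F$ is
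nilpotent, $K/F$ is abelian and $G/K$ is supersolvable. We show that both
conjectures hold for $G$ (Theorem~\ref{t:pos}). The case $K=F$ contains the
result of Parks mentioned above. No coprimeness is assumed, and the number of
primes is arbitrary. The theorem applies whenever $G''$ is nilpotent, so our
counterexamples have the least possible derived length. We do not settle the
conjecture on normal subgroups for all groups of odd order.

The difficulty in Theorem~\ref{t:pos} is that an element which obstructs
monomiality in a subgroup may fail to be good in the sense of
Gallagher~\cite{gall}. The relevant characters of $G$ then vanish on it. The
strategy of replacing the underlying character by a better behaved one is
Loukaki's. She finds the replacement with a regular orbit theorem, whereas we
find it by counting. Ladisch~\cite{lad} uses magic representations to construct
graded isomorphisms of group algebras above the Isaacs correspondence. We
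deduce from these that certain sums of roots of unity count conjugacy classes,
and so are nonnegative (Lemma~\ref{l:count}). This produces a good obstructing
element. The good complements of Isaacs and Ladisch then show that a character
which does not vanish there cannot be monomial (Lemma~\ref{l:vanish}).

Sections~\ref{s:good} and~\ref{s:mon} collect the tools. The counterexamples
are in Section~\ref{s:hall}, and Theorem~\ref{t:pos} is proved in
Sections~\ref{s:obs} and~\ref{s:pos}. All groups are finite, $q$ is a prime,
and stabilizers are indicated by subscripts. We use the standard facts on
coprime action freely, in particular Glauberman's lemma and the existence of
invariant constituents~\cite[13.8, 13.9, 13.27, 13.28]{isa}.

\section{Good elements and conjugacy classes}\label{s:good}

Let $L\nt G$ and $\phi\in\Irr L$, with central idempotent $e_\phi$. The
centralizer of $L$ in $\CC Le_\phi x$ has dimension one if $x\in G_\phi$, and is
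zero otherwise. If $x,y\in G_\phi$ commute modulo $L$, then $y$ acts on this
line by a scalar, which we call $\beta_\phi(x,y)$. The form $\beta_\phi$ is
bilinear and alternating where it is defined, and is constant on cosets of $L$.
If $\xi$ is a character of a subgroup containing $L$ and $x$, and $\xi_L$ is a
multiple of $\phi$, then
\begin{equation}\label{e:form}
  \xi(x^y)=\xi(x)\beta_\phi(x,y).
\end{equation}
See~\cite[\S2]{lad} for these facts. The element $x$ is \emph{good} for $\phi$
if $\beta_\phi(x,y)=1$ for all $y\in G_\phi$ that commute with $x$ modulo $L$.
In that case the sum of the distinct $G_\phi$-conjugates of a generator of our
line is a nonzero central element of $\CC G_\phi e_\phi$. Hence some member of
$\Irr(G_\phi\mid\phi)$ does not vanish on the coset $Lx$.

We need the following two results from~\cite[\S7 and \S14]{lad}. The first goes
back to Isaacs~\cite{isa73}. The second refines results of Dade~\cite{dade80}
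and Lewis~\cite{lewis97}.

\begin{thm}\label{t:magic}\hfill
\begin{enumerate}
\item Let $L\leq E$ be normal subgroups of $\Gamma$ with $E/L$ abelian of odd
order, and let $\eta\in\Irr L$ be invariant in $\Gamma$ and fully ramified in
$E$. Then $E/L$ has a complement $H/L$ in $\Gamma/L$ such that
$\beta_\eta(h,e)=1$ whenever $h\in H$ and $e\in E$ commute modulo $L$.
\item Let $O\nt\Gamma$ have odd order, and let $A\leq\Gamma$ have order prime to
$|O|$, with $OA\nt\Gamma$. Set $U=\No_\Gamma(A)$ and $C=\Ce_O(A)$. Let
$\phi\in\Irr O$ be $A$-invariant, with Isaacs correspondent $\phi^*\in\Irr C$.
Let $i$ and $i^*$ be the primitive idempotents of $\Ce_{\QQ O}(\Gamma)$ and
$\Ce_{\QQ C}(U)$ that belong to $\phi$ and $\phi^*$. Then $\QQ\Gamma i$ is
isomorphic to a full matrix ring over $\QQ Ui^*$, as an algebra graded by
$\Gamma/O\cong U/C$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{l:count}
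Let $O\nt G$ be a $q'$-group of odd order, $Q\leq G$ a $q$-group, and
$x,y\in\No_G(Q)$ with $[x,y]\in O$. Let $Y\nt Q$ be invariant under $x$ and $y$,
and set $C=\Ce_O(Y)$ and $X=\Ce_Q(y)$. Let $X_0$ be an $x$-invariant subgroup
with $X\cap Y\leq X_0\leq X$. Then
\[ \sum_\phi\beta_\phi(y,x), \]
taken over the $\phi\in\Irr O$ that are fixed by $x$, $y$ and $Y$ and satisfy
$X_\phi=X_0$, equals the number of $C$-conjugacy classes in the coset $Cy$ that
are fixed by $x$ and have stabilizer $X_0$ in $X$.
\end{lemma}

\begin{proof}
Note that $[x,y]\in\No_O(Q)=\Ce_O(Q)$. Let $A\leq Q$ be invariant under $x$ and
$y$, and let $z(A)$ be the sum of the $\beta_\phi(y,x)$ over all $\phi$ fixed
by $x$, $y$ and $A$. Let $e\in\QQ O$ be the sum of the $e_\phi$ with $\phi$
fixed by $A$. By the definition of $\beta_\phi$, the number $z(A)$ is the trace
of $x$ on the centralizer of $O$ in $\QQ Oey$.

Put $\Gamma=OA\gen{x,y}$ and grade $\QQ\Gamma e$ by $\Gamma/O$. The space just
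mentioned is the part of degree $Oy$ in the centralizer of the identity
component. All units of degree $Ox$ act on it in the same way. So the trace is
not changed by graded isomorphisms, or by passing to a matrix ring. We apply
Theorem~\ref{t:magic}(b) to the primitive summands $i$ of $e$. The Isaacs
correspondence is a bijection that commutes with group and field automorphisms,
so the corresponding $i^*$ have sum $1$. It follows that $z(A)$ is the trace of
$x$ on the centralizer of $\Ce_O(A)$ in $\QQ\Ce_O(A)y$. The class sums form a
basis of this space. Thus $z(A)$ is the number of $x$-invariant
$\Ce_O(A)$-classes in $\Ce_O(A)y$.

Now take $A=YX_1$, where $X_1$ is $x$-invariant and $X\cap Y\leq X_1\leq X$.
The group $X_1$ acts on $Cy$ with fixed point set $\Ce_O(A)y$. By Glauberman's
lemma, intersecting with this set is a bijection from the $X_1$-invariant
$C$-classes in $Cy$ onto the $\Ce_O(A)$-classes in $\Ce_O(A)y$. So $z(YX_1)$ is
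the number of $C$-classes in $Cy$ fixed by $x$ and $X_1$. The stabilizers in $X$
of all the characters and classes involved are $x$-invariant and contain
$X\cap Y$. The lemma follows by M\"obius inversion over the subgroups $X_1$.
\end{proof}

\section{Monomial characters and hyperbolic modules}\label{s:mon}

A symplectic module is \emph{hyperbolic} if it has a self-perpendicular
submodule, and \emph{anisotropic} if it has no nonzero totally isotropic
submodule. The first two lemmas are well known.

\begin{lemma}\label{l:aniso}
Let $Y\nt G$ be a $q$-group. Suppose that every abelian normal subgroup of $G$
contained in $Y$ is cyclic and central in $G$. Then $Y/\Ze(Y)$, with the
commutator form, is an anisotropic symplectic $\FF_qG$-module. In particular, it
is semisimple.
\end{lemma}

\begin{proof}
If $Y$ had class $c\geq3$, the term $\gamma_{c-1}(Y)$ of its lower central
series would be abelian and not central. So $V=Y/\Ze(Y)$ is abelian, and has no
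nontrivial invariant isotropic subgroup. If $V$ had exponent $q^n>q$, the
$q^{n-1}$-th powers would form such a subgroup. Finally, each submodule is
nondegenerate, and so is complemented by its perpendicular.
\end{proof}

\begin{lemma}\label{l:cliff}
Let $N\nt G$ be abelian or a $q$-group, and let $\chi\in\Irr G$ be a monomial
character lying over $\theta\in\Irr N$. Then the Clifford correspondent of
$\chi$ over $\theta$ is monomial.
\end{lemma}

\begin{proof}
Let $N$ be abelian and $\chi=\mu^G$ with $\mu\in\Lin U$. After conjugating, we
may assume that $\mu^{UN}$ lies over $\theta$. Then $\mu$ and $\theta$ agree on
$U\cap N$ and define a linear character of $U_\theta N$. This is the Clifford
correspondent of $\mu^{UN}$, and it induces that of $\chi$.

Now let $N$ be a $q$-group. We use induction on $|G|$, and may assume that
$\chi$ is faithful. If Lemma~\ref{l:aniso} applies to $N$, then $\theta$
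vanishes off $\Ze(N)$, so $\theta$ is invariant and there is nothing to prove.
Otherwise $N$ contains a noncentral abelian normal subgroup $A$ of $G$. Let
$\lambda\in\Irr A$ lie under $\theta$, so that $G_\lambda<G$. Let $\chi_\lambda$
and $\theta_\lambda$ be the Clifford correspondents over $\lambda$. Then
$\chi_\lambda$ is monomial by the abelian case, and by induction so is its
Clifford correspondent over $\theta_\lambda$. The latter is a character of a
subgroup of $G_\theta$, and induces the Clifford correspondent of $\chi$.
\end{proof}

\begin{thm}[Dade, Loukaki]\label{t:dl}
Let $\Gamma$ be a group of odd order and let $q$ be odd.
\begin{enumerate}
\item If $\chi\in\Irr\Gamma$ is monomial of $q$-power degree and $N\nt\Gamma$,
then the irreducible constituents of $\chi_N$ are monomial.
\item A symplectic $\FF_q\Gamma$-module is hyperbolic if it is hyperbolic for
every cyclic $q'$-subgroup of $\Gamma$.
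\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is a case of~\cite[Theorem~0]{dade81}. By~\cite[Theorem~A]{lou-hyp},
it suffices in (b) to consider all cyclic subgroups. By a theorem of Dade
(\cite{dade81}, stated as~\cite[Theorem~1.1]{lou-hyp}), one may then pass to
subgroups of $q$-power index.
\end{proof}

\begin{defi}
Let $g$ be a $q'$-element acting on the $q$-group $Y$. A $g$-invariant character
$\delta\in\Irr Y$ is \emph{$g$-monomial} if it is induced from a $g$-invariant
linear character of a $g$-invariant subgroup.
\end{defi}

Equivalently, the extensions of $\delta$ to $Y\gen g$ are monomial. This is
because every subgroup of $q$-power index in $Y\gen g$ contains a conjugate
of~$g$.

Suppose next that $Y'\leq Z\leq\Ze(Y)$ with $Z$ cyclic, and that a group
$\Gamma$ of odd order acts on $Y$ and centralizes $Z$. Let $q$ be odd. We say
that $Y$ is \emph{hyperbolic for $\Gamma$} if some maximal abelian subgroup of
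$Y$ is $\Gamma$-invariant. These subgroups correspond to the self-perpendicular
subgroups of $Y/Z$ under the commutator form, which may be degenerate.

\begin{lemma}\label{l:hyp}
In this situation the following hold.
\begin{enumerate}
\item Let $g\in\Gamma$ be a $q'$-element, and let $\delta\in\Irr Y$ be
$g$-invariant and faithful on $Z$. Then $\delta$ is $g$-monomial if and only if
$Y$ is hyperbolic for $g$.
\item If $Y$ is hyperbolic for each $q'$-element of $\Gamma$, then it is
hyperbolic for $\Gamma$.
\item Let $\Gamma$ be an abelian $q'$-group. If $Y$ is hyperbolic for $\Gamma$,
then so is $\Ce_Y(y)$ for every $y\in\Gamma$. If it is not, then there is
$D\leq\Gamma$ with $\Gamma/D$ cyclic such that $\Ce_Y(y)$ is not hyperbolic for
$\Gamma$ for any $y\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\delta(1)^2=|Y:\Ze(Y)|$. Hence the subgroups from which $\delta$ is
induced by a linear character are exactly the maximal abelian ones. If such a
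subgroup $L$ is $g$-invariant, then $\delta_L$ has a $g$-invariant constituent,
and this induces $\delta$.

(b) Let $L$ be a maximal $\Gamma$-invariant isotropic subgroup of $Y/Z$. As in
Lemma~\ref{l:aniso}, $L^\perp/L$ is an anisotropic symplectic
$\FF_q\Gamma$-module. If $L_1$ is self-perpendicular in $Y/Z$, then so is
$(L_1\cap L^\perp)L$. So $L^\perp/L$ is hyperbolic for each $q'$-element, and it
is trivial by Theorem~\ref{t:dl}(b).

(c) For $D\leq\Gamma$ with $\Gamma/D$ cyclic, let $V_D$ be the largest invariant
subgroup of $Y/Z$ all of whose composition factors have kernel $D$. Then $Y/Z$
is the orthogonal direct product of the $V_D$, and every invariant subgroup
decomposes accordingly. Thus $Y$ is hyperbolic if and only if each $V_D$ has an
invariant subgroup that is self-perpendicular in $V_D$. Both claims follow,
since $\Ce_Y(y)/Z$ is the product of the $V_D$ with $y\in D$.
\end{proof}

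\begin{lemma}\label{l:polar}
Let $\Gamma$ have odd order, let $Y\nt\Gamma$ be a $q$-group, and let
$\delta\in\Irr Y$ be invariant in $\Gamma$ and $g$-monomial for all
$q'$-elements $g\in\Gamma$. Then there are $U\leq\Gamma$ with $UY=\Gamma$ and a
$U$-invariant linear character of $U\cap Y$ that induces $\delta$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. Let $A\leq Y$ be abelian and normal in $\Gamma$,
and let $\lambda\in\Irr A$ lie under $\delta$. Then $\Gamma=\Gamma_\lambda Y$.
By Lemma~\ref{l:cliff}, applied in the groups $Y\gen g$, the Clifford
correspondent of $\delta$ satisfies the hypothesis in
$\Gamma_\lambda/\ker\lambda$. We may therefore assume that every such $\lambda$
is faithful and invariant. Then $Y/\Ze(Y)$ is anisotropic by
Lemma~\ref{l:aniso}, and hyperbolic by Lemma~\ref{l:hyp}(a),(b). So $Y$ is
abelian and we take $U=\Gamma$.
\end{proof}

\section{Hall subgroups that are not M-groups}\label{s:hall}

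\begin{thm}\label{t:hall}
For a finite set $\pi$ of odd primes, the following are equivalent.
\begin{enumerate}
\item The Hall $\pi$-subgroups of every M-group of odd order are M-groups.
\item Every $\pi$-group is an M-group.
\item For all distinct $p,q\in\pi$, the order of $q$ modulo $p$ is odd.
\end{enumerate}
When these conditions fail, there is a counterexample to \textup{(a)} of derived
length at most four. For $\pi=\{3,7\}$ there is one of order
$3^{19}\cdot7^{22}\cdot19^7$.
\end{thm}

Clearly (b) implies (a). That (c) implies (b) is classical, and we recall the
argument. If (b) fails, then some $\pi$-group has a faithful primitive nonlinear
character. Lemma~\ref{l:aniso}, applied to a nonabelian Sylow $q$-subgroup of
its Fitting subgroup, yields a nonzero anisotropic module. By
Theorem~\ref{t:dl}(b), this module is not hyperbolic for some $q'$-element $g$.
So $\gen g$ has a nontrivial self-dual irreducible module over $\FF_q$. Then
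$q^i\equiv-1\pmod p$ for some $i$ and some prime $p$ dividing the order of $g$,
and (c) fails.

For the rest of this section, let $p,q\in\pi$ be such that $q$ has even order
$2k$ modulo $p$. We construct a counterexample to (a).

Let $\EE=\FF_{q^{2k}}$, with involution $t\mapsto\bar t$ and trace
$\Tr\colon\EE\to\FF_q$, and let $\omega\in\EE$ have order $p$. Then
$\EE=\FF_q(\omega)$ and $\bar\omega=\omega^{-1}$. On $V=\EE^3$, with coordinates
$v_0,v_1,v_2$, consider the hermitian form of rank two
\[ h(v,w)=v_1\bar w_1-v_2\bar w_2. \]
Choose $0\neq\iota\in\EE$ with $\bar\iota=-\iota$. Then $\Tr(\iota h(v,w))$ is
an alternating form over $\FF_q$, and an $\EE$-subspace has the same
perpendicular for both forms. Let $Q=V\times\FF_q$ with multiplication
\[ (v,s)(w,t)=\bigl(v+w,\ s+t+\tfrac12\Tr(\iota h(v,w))\bigr), \]
and let $Z=\{0\}\times\FF_q$. Let $a$ be the automorphism
$(v,s)\mapsto(\omega v,s)$, and set $T=Q\rtimes\gen a$. For an $\EE$-subspace
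$W\leq V$, put $Q_W=W\times\FF_q$ and $T_W=Q_W\gen a$.

\begin{lemma}\label{l:rank}
If $h$ has rank two on $W$, then $T_W$ is an M-group. If $W$ is a line on which
$h\neq0$, then $T_W$ is not an M-group.
\end{lemma}

\begin{proof}
A nondegenerate hermitian plane over a finite field contains an isotropic line.
So in the first case $W$ has an $\EE$-subspace $W_0$ that is its own
perpendicular in $W$, and $A=Q_{W_0}$ is an abelian normal subgroup of $T_W$.
The characters of the metabelian group $T_W/Z$ are monomial. Any other
irreducible character lies over some $\lambda\in\Irr A$ with $\lambda_Z\neq1$.
The stabilizer of $\lambda$ in $Q_W$ is $A$, so its inertia group is cyclic
modulo $A$. Hence the Clifford correspondent is linear.

In the second case $Q_W$ is extraspecial and $a$ acts irreducibly on $Q_W/Z$.
The faithful irreducible characters of $Q_W$ are $a$-invariant, but not
$a$-monomial, by Lemma~\ref{l:hyp}(a).
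\end{proof}

\begin{remark}
If $h$ is nondegenerate on $W$ and $n=\dim_\EE W$, then a faithful character of
$Z$ is fully ramified in $Q_W$. By~\cite[\S6]{lad}, the magic character $\psi$
of determinant one satisfies $\psi(a)^2=1$ and $\psi(a)\equiv q^{kn}\pmod p$.
Thus $\psi(a)=(-1)^n$. This is the sign mentioned in the introduction.
\end{remark}

Next let $r=p^m$ with $r\equiv1\pmod q$, and let $\LL=\FF_{r^q}$. Let $N$ be the
group of elements of $\LL$ of norm one over $\FF_r$. It is cyclic of odd order
$1+r+\dots+r^{q-1}$. We choose $m$ so that $N$ is not a $\pi$-group. Any
admissible $m$ with $mq>\max\pi$ will do, since a Zsigmondy prime divisor of
$p^{mq}-1$ divides $|N|$ and exceeds $mq$.

As $|N|\equiv q\pmod{q^2}$, we have $N=\gen\epsilon\times R_0$, where
$\epsilon\in\FF_r$ has order $q$ and $|R_0|$ is prime to $pq$. The automorphism
$\Phi\colon t\mapsto t^r$ of $\LL$ has order $q$. It fixes $\epsilon$ and acts
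without nontrivial fixed points on $R_0$. Let
\[ \Lambda=N\rtimes\gen\Phi=R_0\rtimes(\gen\epsilon\times\gen\Phi), \]
acting on $\LL$. Then we have:
\begin{equation}\label{e:stab}
\text{the stabilizer in $\Lambda$ of $0\neq x_0\in\LL$ has order $q$ and is
generated by }t\mapsto x_0^{1-r}t^r.
\end{equation}
Indeed, this map lies in $\Lambda$ and fixes $x_0$, and the stabilizer meets $N$
trivially.

Define $\sigma,\tau\colon V\to\FF_q$ and a homomorphism $\rho\colon Q\to\Lambda$
by
\[ \sigma(v)=\Tr(v_0),\qquad\tau(v)=\Tr(\omega v_0+v_1),\qquad
   \rho(v,s)=\epsilon^{\tau(v)}\Phi^{\sigma(v)}. \]
We map $T$ into the wreath product $\Lambda\wr C_p$ by sending $u\in Q$ to
$(\rho(u^{a^i}))_{0\leq i<p}$ and $a$ to the appropriate cyclic shift. In this
way $T$ acts on $R=R_0^{\,p}$, and $H=R\rtimes T$ acts on $\LL^p$. Let $M$ be
the dual of the additive group $\LL^p$, and set
\[ G=M\rtimes H. \]
Then $|G|$ is odd, and we identify $\Irr M$ with $\LL^p$. We shall use
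repeatedly that $\Tr(\omega^it)=0$ for all $i$ only if $t=0$.

\begin{lemma}\label{l:isM}
$G$ is an M-group.
\end{lemma}

\begin{proof}
A linear character of an abelian normal subgroup with a complement extends to
its inertia group. So it suffices to show that $H_x$ is an M-group for every
$x\in\LL^p$. Now $H_x$ is the semidirect product of $R_x$ and a Hall
$\{p,q\}$-subgroup. After conjugating $x$ we may assume that the latter lies in
$T$, so that $H_x=R_x\rtimes T_x$. By the same principle, it suffices to show
that $I=T_x\cap T_\mu$ is an M-group for every $\mu\in\Irr R_x$. This is clear
if $I\leq Q$. Otherwise, conjugating by an element of $Q$, we may assume that
$a\in I$. Then $x=(x_0,\dots,x_0)$.

Suppose that $x_0=0$. Then $R_x=R$ and $\mu=(\mu_0,\dots,\mu_0)$. If $\mu_0=1$,
then $I=T_V$. If $\mu_0\neq1$, then $\mu_0$ is fixed by $\epsilon$ but not by
$\Phi$. So $(v,s)\in I$ if and only if $\sigma(\omega^iv)=0$ for all $i$. This
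means that $I=T_W$, where $W$ is the plane $v_0=0$.

Suppose that $x_0\neq0$. Then $R_x=1$ and $I=H_x$. By~\eqref{e:stab}, the image
of $\Lambda_{x_0}$ in $\Lambda/R_0$ is generated by $\epsilon^j\Phi$ for some
$j\in\FF_q$. An element $u=(v,s)$ of $Q$ lies in $I$ if and only if it lies in
$RH_x$. This happens if and only if each $\rho(u^{a^i})$ lies in
$R_0\Lambda_{x_0}$, that is, $(\tau-j\sigma)(\omega^iv)=0$ for all $i$. So
$I=T_W$, where $W$ is the plane
\[ (\omega-j)v_0+v_1=0. \]
Since $\omega\notin\FF_q$, this plane is a complement to the radical of $h$.

In all three cases $h$ has rank two on the subspace in question, and $I$ is an
M-group by Lemma~\ref{l:rank}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hall}]
Let $R_\pi$ be the Hall $\pi$-subgroup of $R$. Then $S=MR_\pi T$ is a Hall
$\pi$-subgroup of $G$. By Hilbert's Theorem~90, there is $x_0\in\LL^*$ such that
$x_0^{1-r}$ is not a $\pi$-element. By~\eqref{e:stab}, the stabilizer of $x_0$
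in $N_\pi\gen\Phi$ is trivial. Let $x=(x_0,\dots,x_0)$. The stabilizer of $x$ in
$R_\pi T$ contains $a$. It meets $R_\pi Q$ in the set of those $(v,s)\in Q$ with
$\sigma(\omega^iv)=\tau(\omega^iv)=0$ for all $i$. So it equals $T_W$, where $W$
is the line $v_0=v_1=0$, and $h\neq0$ on $W$.

By Lemma~\ref{l:rank}, $T_W$ has an irreducible character that is not monomial.
Its product with a linear extension of $x$ is a non-monomial member of
$\Irr(S_x\mid x)$. By Lemma~\ref{l:cliff}, this induces a non-monomial
irreducible character of $S$. Together with Lemma~\ref{l:isM}, this shows that
(a) fails.

We have $G'\leq MRQ$ and $G''\leq MR\times Z$, so $G'''\leq M$ is abelian.
Finally, for $\pi=\{3,7\}$ take $p=7$, $q=3$ and $m=1$. Then $2k=6$ and
$|N|=3\cdot19$. Thus $|T|=3^{19}\cdot7$, $|R|=19^7$ and $|M|=7^{21}$.
\end{proof}

\begin{remark}
The group $G$ satisfies the conjecture on normal subgroups. Indeed, $G'=MRQ$ has
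index $p$, so it contains every proper subnormal subgroup. The Sylow subgroups
of $MR$ are abelian and $G'/MR$ is a $q$-group. So every subgroup of $G'$ is an
M-group, by a theorem of Huppert~\cite[6.23]{isa}.
\end{remark}

\section{Obstructions}\label{s:obs}

We now turn to the positive result, and treat one prime at a time.

\begin{hyp}\label{h:q}
The group $G$ has odd order, $O$ is a normal $q'$-subgroup of $G$, and
$Q_0\leq Q$ are $q$-subgroups such that
\begin{enumerate}
\item $Q_0\nt G$, $OQ\nt G$ and $Q/Q_0$ is abelian,
\item every $q$-chief factor of $G/OQ$ has order $q$.
\end{enumerate}
\end{hyp}

By the Frattini argument $G=O\No_G(Q)$, and $\No_O(Q)=\Ce_O(Q)$. We let $G$ act
on $Q$ through the isomorphism $Q\cong OQ/O$. For elements of $\No_G(Q)$ this is
ordinary conjugation. Note that $Q_0$ centralizes $O$, and that the property in
(b) passes to subgroups and quotients.

\begin{defi}
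An \emph{obstruction} is a triple $(\phi,\delta,g)$, where $g\in\No_G(Q)$ is a
$q'$-element, $\phi\in\Irr O$ and $\delta\in\Irr Q_\phi$ are $g$-invariant, and
$\delta$ is not $g$-monomial.
\end{defi}

Our aim is to show that an M-group has no obstructions. The first step concerns
the values of monomial characters.

\begin{lemma}\label{l:vanish}
Assume Hypothesis~\ref{h:q}. Suppose that $Q'\leq Z\leq Q\cap\Ze(G)$ and that
$\zeta\in\Lin Z$ is faithful. Let $\phi\in\Irr O$ and
$\gamma\in\Irr(G_\phi\mid\phi\times\zeta)$, and suppose that $\gamma^G$ is
monomial. If $\gamma(g)\neq0$, then $Y=Q_\phi$ is hyperbolic for $g$.
\end{lemma}

\begin{proof}
Consider the pairs $(T,\xi)$ such that $OZ\leq T\leq G_\phi$, the group
$T\cap Q$ is abelian, and $\xi\in\Irr T$ induces $\gamma$. We first show that
such pairs exist. Write $\gamma^G=\lambda^G$ with $\lambda\in\Lin U$. Then
$Z\leq U$ and $\lambda_Z=\zeta$. The commutator subgroup of $U\cap OQ$ lies in
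$OZ\cap\ker\lambda$, and so in $O$. Hence $UO\cap Q$ is abelian. After
conjugating, we may assume that $\lambda^{UO}$ lies over $\phi$. Its Clifford
correspondent then gives a pair with $T=(UO)_\phi$.

Choose a pair with $L=T\cap Q$ as large as possible and, subject to this, with
$T$ as small as possible. We have $T\cap OQ=OL$. By the minimality of $T$, the
restriction $\xi_{OL}$ is a multiple of some $\eta\in\Irr(OL)$. Also, $L$ is
maximal among the $T$-invariant abelian subgroups of $Y$, since a larger one
$L_1$ would give the pair $(TL_1,\xi^{TL_1})$. We claim that $L$ is a maximal
abelian subgroup of $Y$. This will prove the lemma, because $\gamma(g)\neq0$
implies that $g$ lies in a $G_\phi$-conjugate of $T$.

Suppose that $\Ce_Y(L)>L$, and let $E/L$ be a minimal $T$-invariant subgroup of
$\Ce_Y(L)/L$. Then $E$ is not abelian. So $\Ze(E)=L$, and $E/L$ is a noncyclic
irreducible $T$-module. Let $\hat\phi$ be the canonical extension of $\phi$ to
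$OY$. Then $\eta=\hat\phi_{OL}\,\kappa$, where $\kappa\in\Lin L$ extends
$\zeta$. Since $\kappa$ is fully ramified in $E$, the character $\eta$ is fully
ramified in $OE$. It is also invariant in $\Gamma=TE$.

The group $T/OL$ is a complement to $OE/OL$ in $\Gamma/OL$. It embeds in $G/OQ$,
so none of its chief factors is isomorphic to $E/L$. It follows that
$H^1(T/OL,E/L)=0$. Indeed, a solvable group has trivial first cohomology on a
faithful irreducible module of dimension greater than one, and there is no
nonzero $T$-homomorphism from $\Ce_T(E/L)/OL$ to $E/L$. Hence $T$ is conjugate
to the complement given by Theorem~\ref{t:magic}(a), and has the property stated
there.

Take $e\in E\setminus L$ and $t\in T\cap T^e$. Then
$[t,e^{-1}]\in T\cap OE=OL$, and~\eqref{e:form} gives
\[ \xi(ete^{-1})=\xi(t)\beta_\eta(t,e^{-1})=\xi(t). \]
By Mackey's criterion $\xi^\Gamma$ is reducible. But $\xi^\Gamma$ induces
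$\gamma$, a contradiction.
\end{proof}

\begin{prop}\label{p:noobs}
Assume Hypothesis~\ref{h:q}. Let $Z\leq Q_0\cap\Ze(G)$ and $\zeta\in\Lin Z$, and
suppose that all members of $\Irr(G\mid\zeta)$ are monomial. Then there is no
obstruction $(\phi,\delta,g)$ with $\delta$ lying over $\zeta$.
\end{prop}

\begin{proof}
Let $G$ be a counterexample of minimal order, with obstruction
$(\phi,\delta,g)$.

\emph{Step 1: We may assume that $\zeta$ is faithful and $Q'\leq Z$.}
Let $A$ be an abelian normal subgroup of $G$ with $Z\leq A\leq Q_0$, and let
$\lambda\in\Irr A$ be a $g$-invariant constituent of $\delta_A$. The group
$G_\lambda/\ker\lambda$ satisfies Hypothesis~\ref{h:q} with the images of $O$,
$(Q_0)_\lambda$ and $Q_\lambda$. Its irreducible characters over $\lambda$ are
monomial by Lemma~\ref{l:cliff}. The Clifford correspondent of $\delta$ over
$\lambda$ is $g$-invariant and not $g$-monomial. By minimality, $\lambda$ is
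faithful and invariant in $G$. So Lemma~\ref{l:aniso} applies to $Q_0$, and we
may assume that $Z=\Ze(Q_0)$ and that $\zeta$ is faithful.

The group $Q$ acts on the semisimple module $Q_0/Z$ as a normal $q$-subgroup of
$G/O$, and hence trivially. An automorphism of $Q_0$ that is trivial on $Z$ and
on $Q_0/Z$ is inner. So $Q/Z=Q_0/Z\times\Ce_Q(Q_0)/Z$. The second factor embeds
in $Q/Q_0$, and thus $Q/Z$ is abelian.

By Lemma~\ref{l:hyp}(a), $Q_\phi$ is not hyperbolic for $g$. Conversely, suppose
that a $q'$-element $g_1\in\No_G(Q)$ fixes $\phi_1\in\Irr O$ and that
$Q_{\phi_1}$ is not hyperbolic for $g_1$. Then any $g_1$-invariant
$\delta_1\in\Irr(Q_{\phi_1}\mid\zeta)$ gives an obstruction, and such a
$\delta_1$ exists. Among all obstructions over $\zeta$, we now choose
$(\phi,\delta,g)$ with $Y=Q_\phi$ of maximal order. Note that $Y\nt Q$. Put
\[ B=\{b\in\No_G(Q)\cap\No_G(Y)\mid[g,b]\in O\},\qquad
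   \mathcal X=\{\psi\in\Irr O\mid\psi^g=\psi,\ Q_\psi=Y\}, \]
and for $b\in B$ put
\[ t(b)=\sum_{\psi\in\mathcal X,\ \psi^b=\psi}\beta_\psi(b,g). \]

\emph{Step 2: $t(b)\geq0$ for all $b\in B$.}
Let $\Pi=\gen{g,b}$. This group is abelian modulo $\Pi\cap O$, which centralizes
$Q$. It has a normal Hall $q'$-subgroup $\Pi_0$, and $g\in\Pi_0$. So $Y$ is not
hyperbolic for $\Pi_0$. By Lemma~\ref{l:hyp}(c), there is a subgroup $D$ with
$\Pi\cap O\leq D\leq\Pi_0$ and $\Pi_0/D$ cyclic, such that $\Ce_Y(y)$ is not
hyperbolic for $\Pi_0$ for any $y\in D$. As $\Pi/\Pi_0$ is a cyclic $q$-group,
$\Pi/D$ is cyclic too.

We apply the Euclidean algorithm in $\Pi/D$ to the pair $(b,g)$, at each step
multiplying one entry by a power of the other. This yields generators $y,x$ of
$\Pi$ with $y\in D$. Since $\beta_\psi$ is bilinear and alternating, we have
$\beta_\psi(b,g)=\beta_\psi(y,x)$ for every $\Pi$-invariant $\psi\in\Irr O$.

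Set $X=\Ce_Q(y)$. Suppose that $\psi\in\Irr O$ is fixed by $\Pi$ and $Y$, and
that $X_\psi=X\cap Y$. Then $\Ce_{Q_\psi}(y)=\Ce_Y(y)$ is not hyperbolic for
$\Pi_0$. By Lemma~\ref{l:hyp}(c) and (b), $Q_\psi$ is not hyperbolic for some
element of $\Pi_0$. The maximality of $Y$ forces $Q_\psi=Y$. Thus the
$b$-invariant members of $\mathcal X$ are exactly the characters $\psi$ that are
fixed by $x$, $y$ and $Y$ and satisfy $X_\psi=X\cap Y$. By Lemma~\ref{l:count},
$t(b)$ is a number of conjugacy classes.

\emph{Step 3: The contradiction.}
Since $t(1)=|\mathcal X|>0$, Step~2 gives
\[ \sum_{\psi\in\mathcal X}\ \sum_{b\in B_\psi}\beta_\psi(b,g)
   =\sum_{b\in B}t(b)>0. \]
Each inner sum is the sum of the values of a linear character of $B_\psi$. So
there is $\psi\in\mathcal X$ with $\beta_\psi(b,g)=1$ for all $b\in B_\psi$.

We claim that $g$ is good for $\psi\times\zeta$. Let $c\in G_\psi$ with
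$[g,c]\in OZ$. As $g$ is a $q'$-element and $Z$ is a central $q$-group, we have
$[g,c]\in O$. Write $Oc=Ob$ with $b\in\No_G(Q)$. Then $b$ fixes $\psi$ and
normalizes $Q_\psi=Y$, so $b\in B_\psi$. Therefore
$\beta_{\psi\times\zeta}(g,c)=\beta_\psi(g,b)=1$, as claimed.

Hence some $\gamma\in\Irr(G_\psi\mid\psi\times\zeta)$ is nonzero at an element
of $OZg$, and this element acts on $Y$ as $g$ does. The character $\gamma^G$ is
irreducible and lies over $\zeta$, so it is monomial. By Lemma~\ref{l:vanish},
$Y$ is hyperbolic for $g$. This is the desired contradiction.
\end{proof}

\section{Normal subgroups and Hall subgroups}\label{s:pos}

\begin{thm}\label{t:pos}
Let $G$ be an M-group of odd order. Suppose that $G$ has normal subgroups
$F\leq K$ such that $F$ is nilpotent, $K/F$ is abelian and $G/K$ is
supersolvable. Then all subnormal subgroups and all Hall subgroups of $G$ are
M-groups.
\end{thm}

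Let $G$ be any group of odd order with subgroups $F\leq K$ as in the theorem.
For each prime $q$, write $F=O\times Q_0$, where $Q_0$ is the Sylow $q$-subgroup
of $F$, and let $Q$ be a Sylow $q$-subgroup of $K$. Then Hypothesis~\ref{h:q}
holds. We call $G$ \emph{unobstructed} if there is no obstruction for any $q$.
This does not depend on the choice of $Q$. For a subgroup $S\leq G$, we use
$F\cap S$ and $K\cap S$ in place of $F$ and $K$. By Proposition~\ref{p:noobs}
with $Z=1$, an M-group is unobstructed. The converse also holds.

\begin{lemma}\label{l:conv}
If $G$ is unobstructed, then $G$ is an M-group.
\end{lemma}

\begin{proof}
Let $\chi\in\Irr G$. Choose $\theta\in\Irr F$ under $\chi$ and put $J=K_\theta$.
By two applications of Clifford's theorem, there is
$\vartheta\in\Irr(J\mid\theta)$ such that $\chi=\gamma^G$, where
$\gamma\in\Irr(W\mid\vartheta)$ and $W=(G_\theta)_\vartheta$.

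For a given prime $q$, write $\theta=\phi\times\theta_q$ with $\phi\in\Irr O$
and $\theta_q\in\Irr Q_0$. Put $Y=Q\cap J=(Q_\phi)_{\theta_q}$, and identify $Y$
with the normal Sylow $q$-subgroup of $J/O$. A Hall $q'$-subgroup of $J/O$ fixes
$\theta_q$ and centralizes $Y/Q_0$. So it fixes one, and hence every, member of
$\Irr(Y\mid\theta_q)$. The canonical extensions of these characters to $J/O$ are
$q$-special. Choose such an extension $\alpha_q$ for each $q$. By
Gajendragadkar~\cite{gaj}, a product of $q$-special characters for distinct
primes is irreducible and determines its factors. The product of the $\alpha_q$
lies over $\theta$, so it differs from $\vartheta$ by a linear character of the
abelian group $J/F$. Absorbing the $q$-part of this character into $\alpha_q$,
we may assume that
\[ \vartheta=\prod_q\alpha_q. \]
Then each $\alpha_q$ is invariant in $W$.

Fix $q$ again and let $\delta=(\alpha_q)_Y$. Every $q'$-element of $W/O$ is
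represented by a $q'$-element $g\in\No_W(Q)$. The induced character
$\delta^{Q_\phi}$ is irreducible and $g$-invariant. It is $g$-monomial, since
$G$ is unobstructed. By Lemma~\ref{l:cliff}, applied to
$Q_0\nt Q_\phi\gen g$, the character $\delta$ is $g$-monomial too. So
Lemma~\ref{l:polar} applies in $W/O$. We obtain $O\leq U_q\leq W$ with $U_qY=W$,
and a $U_q$-invariant linear character $\lambda_q$ of $U_q\cap Y$ that induces
$\delta$. Put $J_q=U_q\cap J$. Induction is a bijection from the extensions of
$\lambda_q$ to $J_q/O$ onto the extensions of $\delta$ to $J/O$. Thus
$\alpha_q=\mu_q^J$ for a unique extension $\mu_q$ of $\lambda_q$, and $\mu_q$ is
invariant in $U_q$.

Let $U=\bigcap_qU_q$, and let $\mu$ be the product of the restrictions of the
$\mu_q$ to $U\cap J$. The indices $|W:U_q|=|J:J_q|=\alpha_q(1)$ are pairwise
coprime. Hence $|W:U|=|J:U\cap J|=\vartheta(1)$. As $\mu$ lies under
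$\vartheta$, it follows that $\mu^J=\vartheta$. In a module affording $\gamma$,
the $\mu$-eigenspace of $U\cap J$ is therefore a $U$-submodule of dimension
$\gamma(1)/\vartheta(1)$. Comparing degrees, we see that this submodule induces
$\gamma$.

Finally, $(U\cap J)/\ker\mu$ is central in $U/\ker\mu$, and $U/(U\cap J)$ embeds
in $G/K$. So $U/\ker\mu$ is supersolvable. Hence $\gamma$ and $\chi$ are
monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
Since $G$ is solvable and the structural hypothesis passes to subgroups, it
suffices to consider a subgroup $S$ that is either a Hall subgroup or a normal
subgroup of prime index $p$. We know that $G$ is unobstructed. By
Lemma~\ref{l:conv}, it suffices to show that an obstruction $(\phi,\delta,g)$ of
$S$ at a prime $q$ yields one of $G$. Choose $Q$ so that $Q\cap S$ is the Sylow
$q$-subgroup of $K\cap S$ to which the obstruction refers. Write $O_1=O\cap S$,
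so that $\phi\in\Irr O_1$.

First let $S$ be a Hall subgroup. Then $q$ divides $|S|$, so $Q\leq S$. As $O$
is nilpotent, $O=O_1\times O_2$ with $O_2\nt G$. Thus
$(\phi\times1_{O_2},\delta,g)$ is an obstruction of $G$.

Next let $S\nt G$ have index $p\neq q$. Again $Q\leq S$. Put $Y=Q_\phi$. We use
Lemma~\ref{l:count} with $x=g$, $y=1$ and the trivial normal subgroup of $Q$. It
says that, in $O_1$ as well as in $O$, the number of $g$-invariant irreducible
characters with stabilizer $Y$ in $Q$ equals the number of such conjugacy
classes. So $O_1$ has a $g$-invariant class $\mathcal K$ with stabilizer $Y$.
The class $\mathcal K'$ of $O$ that contains $\mathcal K$ is fixed by $g$ and
$Y$. Suppose that $u\in Q$ fixes $\mathcal K'$. Then
$\mathcal K^u=\mathcal K^o$ for some $o\in O$. Since $[O,Q]\leq O_1$, we get
$\mathcal K^{u^n}=\mathcal K^{o^n}$ for all $n$. As $u$ and $o$ have coprime
orders, $u$ fixes $\mathcal K$. So $\mathcal K'$ has stabilizer $Y$. Hence there
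is a $g$-invariant $\phi'\in\Irr O$ with $Q_{\phi'}=Y$, and $(\phi',\delta,g)$
is an obstruction of $G$.

Finally, let $S\nt G$ have index $q$, so that $O\leq S$. Replacing $g$ by a
suitable element of $Og$, we may assume that $g$ normalizes $Q$. Put $Y=Q_\phi$,
so that $\delta\in\Irr(Y\cap S)$. Let $\delta'\in\Irr Y$ be a $g$-invariant
character over $\delta$. Suppose that $\delta'$ is $g$-monomial. Its extensions
to $Y\gen g$ are then monomial of $q$-power degree. Their restrictions to the
normal subgroup $(Y\cap S)\gen g$ contain extensions of $\delta$, and these are
monomial by Theorem~\ref{t:dl}(a). This is impossible, as $\delta$ is not
$g$-monomial. So $(\phi,\delta',g)$ is an obstruction of $G$.
\end{proof}

\begin{cor}
Let $G$ be an M-group of odd order with $G''$ nilpotent. Then all subnormal
subgroups and all Hall subgroups of $G$ are M-groups. In particular, the least
derived length of an M-group of odd order with a Hall subgroup that is not an
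M-group is four.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:pos} with $F=G''$ and $K=G'$, and use Theorem~\ref{t:hall}.
\end{proof}

\begin{remark}
In the examples of Section~\ref{s:hall}, the subgroups $F=M\times Z$ and $K=FR$
are normal, $F$ and $K/F$ are abelian, and $G/K$ is metabelian. So the assertion
of Theorem~\ref{t:pos} on Hall subgroups becomes false if ``supersolvable'' is
replaced by ``metabelian''. We do not know whether the theorem remains true when
$K/F$ is only nilpotent. In that case the subgroup $Y$ in the proof of
Proposition~\ref{p:noobs} need not be normal in $Q$, and Lemma~\ref{l:count} no
longer applies.
\end{remark}

\end{document}
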